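\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\DeclareMathOperator{\arb}{arb}
\DeclareMathOperator{\allarb}{allarb}
\DeclareMathOperator{\lb}{lb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\underline{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp degree bounds for the number of arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandekar, Csikv\'ari, Mascuch, T\'ark\'anyi, Telekes and T\'othm\'er\'esz proved that a tournament with out-degrees $d_1,\dots,d_n$ has at least $\frac1n\left(\prod_k(d_k+1)+\prod_kd_k\right)$ arborescences, and that this estimate is correct within a factor of $n$. We show that it is correct within a factor of $1.3\,n^\gamma$, where
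$$\gamma=\max_{0<t<1}\frac{\log(1+t)-t+t^2/2}{\log(1+t)-\log(1-t)}=0.0504\ldots,$$
and that this is best possible, up to the constant, for every $n$.

In fact, every simple digraph has at most $2n^{\gamma-1}\prod_k(d_k+1)$ arborescences. We also extend the lower bound from tournaments to orientations of complete multipartite graphs.
\end{abstract}

\maketitle

\section{Introduction}

For a digraph $D$ and a vertex $v$, let $\arb(D,v)$ count the arborescences rooted at $v$, that is, the spanning trees all of whose edges point towards $v$. Put $\allarb(D)=\sum_v\arb(D,v)$. Our digraphs have vertex set $[n]$ and out-degrees $d_1,\dots,d_n$. A digraph is \emph{simple} if it has no loops and no parallel edges. Two opposite edges between the same vertices are allowed.

A tournament is \emph{locally transitive} if all of its out-neighborhoods and in-neighborhoods are transitive. Our starting point is the following theorem.

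\begin{Th}[Bandekar et al.\ {\cite[Theorem 1.4]{B}}]\label{thm:old}
Every tournament $T$ on $n$ vertices satisfies
$$\allarb(T)\geq \lb(T):=\frac1n\left(\prod_{k=1}^n(d_k+1)+\prod_{k=1}^nd_k\right),$$
with equality exactly for the locally transitive tournaments.
\end{Th}

The same paper gives the upper bound $\allarb(D)\le\prod_k(d_k+1)$, so $\lb(T)$ is off by a factor of at most $n$. For Eulerian tournaments it is off by a bounded factor, which led the authors to expect a stronger upper bound in general \cite[Proposition 1.8 and Remark 4.4]{B}. This raises two questions.

\begin{Prob}\label{prob}
How large can $\allarb(T)/\lb(T)$ be for a tournament on $n$ vertices? How large can $\allarb(D)/\prod_k(d_k+1)$ be for a simple digraph on $n$ vertices?
\end{Prob}

The undirected version of the second question was answered by Klee, Narayanan and Sauermann \cite{KNS}: a simple graph with degrees $d_1,\dots,d_n$ has at most $n^{-2}\prod_k(d_k+1)$ spanning trees. Equivalently, $\allarb(D)\le\frac1n\prod_k(d_k+1)$ for symmetric simple digraphs.

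For tournaments, Liu and Xu \cite{LX}, who settled the two conjectures of \cite{B}, proved
$$\allarb(T)\le\frac{1}{2^{n-1}\sqrt{n(n+1)}}\prod_{k=1}^n\sqrt{(2d_k+1)^2+n}.$$
This is accurate for nearly regular tournaments, but for the transitive tournament it is too large by a factor of $e^{\Omega(\sqrt n)}$. Gilman \cite{G} compared the largest and the smallest number of arborescences among the Eulerian orientations of several other graphs.

\subsection{Results.} We answer both questions of Problem~\ref{prob} up to a constant factor. The answers involve the same exponent.

\begin{Def}
Let $g(t)=\log(1+t)-t+\frac{t^2}{2}$ and
$$\gamma=\max_{0<t<1}\frac{g(t)}{\log\frac{1+t}{1-t}}=0.0504\ldots.$$
The maximum is attained at $t_*=0.865\ldots$.
\end{Def}

Our first result makes Theorem~\ref{thm:old} two-sided, with an error of the optimal order.

\begin{Th}\label{thm:tour}
Every tournament $T$ on $n$ vertices satisfies
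$$\lb(T)\le\allarb(T)\le 1.3\,n^{\gamma}\lb(T).$$
There is an absolute constant $c>0$ such that for every $n$ some tournament $T$ on $n$ vertices has $\allarb(T)\ge c\,n^\gamma\lb(T)$.
\end{Th}

So the factor $n$ can be reduced drastically, but not to a constant. Apart from the constant, the upper bound does not need $T$ to be a tournament.

\begin{Th}\label{thm:digraph}
Every simple digraph $D$ on $n$ vertices satisfies
$$\allarb(D)\le\frac{2}{n^{1-\gamma}}\prod_{k=1}^n(d_k+1).$$
\end{Th}

By Theorem~\ref{thm:tour}, this directed counterpart of the Klee--Narayanan--Sauermann bound is sharp up to the constant for every $n$. Both upper bounds come from one determinant inequality. M-matrices are recalled in Section~\ref{sec:prelim}.

\begin{Th}\label{thm:det}
Let $F$ be an $n\times n$ nonsingular M-matrix whose off-diagonal entries lie in $[-1,0]$, and let $J$ be the all-one matrix. Then
$$\det(F+J)^{1-\gamma}\det(F)^{\gamma}\le\prod_{k=1}^n(F_{kk}+1).$$
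\end{Th}

Finally, we extend the lower bound itself. A \emph{blow-up} of a tournament is obtained by replacing its vertices with nonempty independent sets, and each edge with all the edges in the same direction between the two corresponding sets.

\begin{Th}\label{thm:multi}
Let $T$ be an orientation of a complete multipartite graph on $n$ vertices. Then
$$\allarb(T)\ge\frac1n\left(\sum_{S}\prod_{k\notin S}d_k+\prod_{k=1}^nd_k\right),$$
where $S$ runs over all vertex sets that meet every part in at most one vertex. If all out-degrees are positive, then equality holds exactly when $T$ is a blow-up of a locally transitive tournament.
\end{Th}

When all parts are single vertices, the right-hand side is $\lb(T)$. For odd $r$, the swirl tournament $SW_r$ has vertex set $\mathbb Z_r$ and edges $j\to j+k$ for $1\le k\le\frac{r-1}2$.

\begin{Cor}\label{cor:multi}
Let $r\ge3$ be odd. Among the Eulerian orientations of a complete $r$-partite graph with equal parts, the blow-up of $SW_r$ has the fewest arborescences, and it is the only minimizer up to isomorphism.
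\end{Cor}

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:lower} contains the construction for Theorem~\ref{thm:tour} and the proof of Theorem~\ref{thm:multi}. The upper bounds are proved in Section~\ref{sec:upper}, and Section~\ref{sec:end} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Notation.} Logarithms are natural. We write $\one$ for the all-one vector, $e_k$ for the standard basis vectors and $\rho$ for the spectral radius. The principal submatrix of $F$ indexed by $S$ is $F_S$, and $\overline S=[n]\setminus S$. A digraph $D$ with adjacency matrix $A$ has Laplacian matrix $L(D)=\diag(d_1,\dots,d_n)-A$ and skew-symmetric adjacency matrix $M(D)=A-A^T$.

\begin{Th}[Tutte \cite{T}]
For every vertex $v$ we have $\arb(D,v)=\det L(D)_{\overline{\{v\}}}$.
\end{Th}

Since $L(D)\one=0$, every row of the adjugate of $L(D)$ equals $a^T$, where $a_v=\arb(D,v)$. Hence
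\begin{equation}\label{eq:J}
a^TL(D)=0\qquad\text{and}\qquad\det(L(D)+\alpha J)=n\alpha\allarb(D).
\end{equation}
The second identity is \cite[Lemma 2.8]{B}.

Principal minors of a real skew-symmetric matrix are non-negative, and those of odd order vanish. For tournaments more is true.

\begin{Lemma}[{\cite[Section 3.1]{B}}]\label{lem:minors}
If $T$ is a tournament and $|S|$ is even, then $\det M(T)_S\ge1$. Equality holds for all such $S$ if and only if $T$ is locally transitive.
\end{Lemma}

A matrix $F$ is a \emph{nonsingular M-matrix} if $F=\Delta-A$, where $\Delta$ is a positive diagonal matrix, $A$ is entrywise non-negative and $\rho(\Delta^{-1}A)<1$. The last condition does not depend on the choice of $\Delta$ and $A$, because it holds exactly when $F$ has an entrywise non-negative inverse \cite[Chapter 6]{BP}. For such a matrix,
\begin{equation}\label{eq:M}
\det(F+J)=\det(F)\,(1+\one^TF^{-1}\one)\ge\det(F)>0.
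\end{equation}
If every vertex of $D$ has a directed path to $S$, then $L(D)_{\overline S}$ is a nonsingular M-matrix. If this holds for $S=\{v\}$, then so is $L(D)+\kappa e_ve_v^T$ for every $\kappa>0$.

We also use Schur's inequality $\sum_\lambda|\lambda|^2\le\sum_{j,k}|R_{jk}|^2$ for the eigenvalues of a square matrix $R$, see \cite{HJ}. Sums over eigenvalues are always taken with multiplicity.

The only numerical information that we need about $\gamma$ is
\begin{equation}\label{eq:gamma}
0.05<\gamma<0.052.
\end{equation}
To check this, take $t_0=0.86$. Then $g(t_0)=0.1303\ldots$ and $\log\frac{1+t_0}{1-t_0}=2.586\ldots$, which gives the lower bound. For $b=t_0^2(1-t_0)/2=0.051772$, the function $b\log\frac{1+t}{1-t}-g(t)$ vanishes at $0$ and has derivative $(2b-t^2(1-t))/(1-t^2)$. Its only local minimum in $(0,1)$ is at $t_0$, where it is positive. Thus $\gamma\le b$.

\section{Lower bounds}\label{sec:lower}

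\subsection{Tournaments with a large ratio}

We stack random tournaments of geometrically increasing sizes in a transitive order. Tournaments of this kind, with other part sizes, appear in the work of Linial and Morgenstern \cite{LM} on $4$-cycles.

\begin{proof}[Proof of the second statement of Theorem~\ref{thm:tour}]
Let $r_n$ be the maximum of $n\allarb(T)/\prod_j(d_j+1)$ over the tournaments on $n$ vertices. Since $\lb(T)\le\frac2n\prod_j(d_j+1)$, it is enough to bound $\log r_n-\gamma\log n$ from below.

Write $n=k+m$ with $k,m\ge1$, and put $t=m/(n+k)$. Take a tournament $T$ attaining $r_k$ and a tournament $H$ on $m$ new vertices, and direct all edges from $H$ to $T$. The resulting Laplacian is block triangular with diagonal blocks $L(H)+kI$ and $L(T)$. Hence
\begin{equation}\label{eq:step}
r_n\ge r_k\cdot\frac nk\cdot\frac{\det(L(H)+kI)}{\prod_{v}(d_v(H)+k+1)}.
\end{equation}

Choose $H$ uniformly at random. By Tutte's theorem the numerator is a weighted count of the rooted spanning forests of $H$. A given rooted forest with $j$ edges is present with probability $2^{-j}$, so
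$$\E\det(L(H)+kI)=\det\left(\tfrac12(mI-J)+kI\right)=k\left(\frac{n+k}2\right)^{m-1}.$$
The denominator counts the ways in which every vertex of $H$ can choose either an out-neighbor or one of $k+1$ extra symbols. A given system of choices that uses $j$ edges is available with probability $2^{-j}$, unless two vertices choose each other, in which case it is never available. Inclusion--exclusion over such pairs gives
\begin{align*}
\E\prod_v(d_v(H)+k+1)&=\left(\frac{n+k+1}2\right)^m\sum_{j\ge0}\frac{(m)_{2j}}{j!}\left(\frac{-1}{2(n+k+1)^2}\right)^j\\
&=\left(\frac{n+k+1}2\right)^m\left(e^{-t^2/2}+O(1/m)\right).
\end{align*}
Here $(m)_{2j}$ is the falling factorial, and we used $0\le m^{2j}-(m)_{2j}\le2j^2m^{2j-1}$.

For some $H$ the last fraction in \eqref{eq:step} is at least the ratio of the two expectations. As $\frac{2n}{n+k}=1+t$ and $\left(\frac{n+k}{n+k+1}\right)^m\ge e^{-t}$, we obtain
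$$\log r_n\ge\log r_k+g(t)-O(1/m).$$
For large $n$ take $k=\lceil n\frac{1-t_*}{1+t_*}\rceil\le n/2$. Then $t=t_*+O(1/n)$ and $\frac nk=\frac{1+t}{1-t}$, so
$$\log r_n-\gamma\log n\ge\log r_k-\gamma\log k-O(1/n).$$
Iterate this until the number of vertices is bounded. The errors are dominated by a geometric series, so their sum is bounded.
\end{proof}

\subsection{Multipartite tournaments}

The proof of Theorem~\ref{thm:old} in \cite{B} expands $\det(2L(T)+J)$ into principal minors of $M(T)$. We follow this plan, but the symmetric part of the matrix is no longer diagonal and has to be decomposed first.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $V_1,\dots,V_r$ be the parts and $M=M(T)$. Suppose first that all out-degrees are positive, and put $y_v=1/(2d_v)$ and $\sigma_j=\sum_{v\in V_j}y_v$. We have $2L(T)+J=B-M$, where $B$ is block diagonal with blocks $B_j=\diag(2d_v:v\in V_j)+J$. Here $\det B_j=(1+\sigma_j)\prod_{v\in V_j}2d_v$ and
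$$B_j^{-1}=\frac1{1+\sigma_j}\Bigg(\sum_{v\in V_j}y_ve_ve_v^T+\sum_{\{u,v\}\subseteq V_j}y_uy_v(e_u-e_v)(e_u-e_v)^T\Bigg).$$
So $B^{-1}=WW^T$, where the columns of $W$ are positive multiples of the vectors $e_v$ and of the vectors $e_u-e_v$ with $u,v$ in the same part. By \eqref{eq:J},
$$2^{n-1}n\allarb(T)=\det(B)\det(I-W^TMW).$$

The last determinant is the sum of the principal minors of the skew-symmetric matrix $W^TMW$, all of which are non-negative. Keep only those given by the columns $e_v$, $v\in S$, where $|S|$ is even and $S$ meets each part at most once. Such a set induces a tournament, so $\det M_S\ge1$ by Lemma~\ref{lem:minors}. Therefore
$$\det(I-W^TMW)\ge\frac12\left(\prod_{j=1}^r\Big(1+\frac{\sigma_j}{1+\sigma_j}\Big)+\prod_{j=1}^r\Big(1-\frac{\sigma_j}{1+\sigma_j}\Big)\right).$$
This gives $n\allarb(T)\ge\big(\prod_j(1+2\sigma_j)+1\big)\prod_vd_v$, which is the claimed bound. The estimate for $\det(B-M)$ is valid for any positive numbers in place of the $d_v$, so zero out-degrees are covered by continuity.

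Now let the out-degrees be positive. If equality holds, then the $2\times2$ minors given by the columns $e_u-e_v$ and $e_w$ vanish. Thus $M_{uw}=M_{vw}$ whenever $u$ and $v$ are in the same part, that is, $T$ is a blow-up of a tournament $T_0$. For a blow-up all discarded minors are zero, so by Lemma~\ref{lem:minors} equality holds exactly when $T_0$ is locally transitive.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multi}]
All Eulerian orientations have the same positive out-degrees. A blow-up of $T_0$ with equal parts is Eulerian exactly when $T_0$ is, and $SW_r$ is the only locally transitive Eulerian tournament on $r$ vertices \cite[Theorems 1.4 and 1.6]{B}. Now apply Theorem~\ref{thm:multi}.
\end{proof}

\section{Upper bounds}\label{sec:upper}

We first prove an inequality for the eigenvalues of vertex-weighted tournaments. Then we show that tournaments are the worst case of Theorem~\ref{thm:det}. Finally we apply that theorem to Laplacian matrices.

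\subsection{Eigenvalues of weighted tournaments}\label{ss:weighted}

In this subsection $M$ is any real skew-symmetric matrix with entries in $[-1,1]$, and $x_1,\dots,x_n$ are positive weights. Put
$$X=\diag(x_1,\dots,x_n),\qquad K=MX,\qquad P=(J+M)X,\qquad s=K\one,$$
$$m=\tr P=\sum_jx_j,\qquad \tau=\tr P^3,\qquad u=\tau/m,\qquad t=\sqrt u.$$
The matrix $P$ is non-negative with positive diagonal, so $u>0$. It is similar to $X^{1/2}(J+M)X^{1/2}$, whose symmetric part is positive semidefinite. So every eigenvalue $\lambda$ of $P$ has $\re\lambda\ge0$. These facts also underlie the spectral method of Chan, Grzesik, Kr\'al' and Noel \cite{CGKN} for counting cycles in tournaments.

We shall compare the spectrum of $P$ with $m/t$ copies of the number $t$. If all eigenvalues were real, Lemmas~\ref{lem:arctan} and~\ref{lem:artanh} below would follow from Jensen's inequality. In general they are not real, and we use an identity for weighted triangles instead.

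Let $\langle f,h\rangle=\sum_jx_jf_jh_j$, without complex conjugation. Then $\langle f,Kh\rangle=-\langle Kf,h\rangle$. The number
$$c_{jkl}=1+M_{jk}M_{kl}+M_{kl}M_{lj}+M_{lj}M_{jk}$$
is symmetric in its indices. It is non-negative, being the average of $(1+M_{jk})(1+M_{kl})(1+M_{lj})$ and $(1-M_{jk})(1-M_{kl})(1-M_{lj})$. Put
$$c_{jk}=\sum_lx_lc_{jkl}=m-\sum_lx_lM_{jl}M_{kl}-M_{jk}(s_j-s_k),\qquad c_j=\sum_kx_kc_{jk}.$$
Then $\tau=\sum_jx_jc_j=m^3-3\langle s,s\rangle$. Writing $\partial_j=\partial/\partial x_j$, we have $\partial_j\tau=3c_j$. So for any differentiable $\psi$,
\begin{equation}\label{eq:psi}
\partial_j\big(m\psi(u)\big)=\psi(u)-u\psi'(u)+3\psi'(u)c_j.
\end{equation}

\begin{Lemma}\label{lem:identity}
Let $z\in\{1,i\}$, and suppose that $I\pm zK$ and $I\pm zP$ are invertible. Put $p=(I-zK)^{-1}\one$, $q=(I+zK)^{-1}\one$ and $\theta=\langle\one,p\rangle=\langle\one,q\rangle$. Let $\Theta$ be a local branch of $\frac1{2z}\log\frac{\det(I+zP)}{\det(I-zP)}$, viewed as a function of $x$ and $M$. Then
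\begin{equation}\label{eq:diff}
(1-z^2\theta^2)\,d\Theta=\sum_jp_jq_j\,dx_j+z\langle q,(dM)Xp\rangle
\end{equation}
and
\begin{equation}\label{eq:key}
\sum_jx_j(1-z^2c_j)\partial_j\Theta=m-\frac{z^2}{2(1-z^2\theta^2)}\sum_{j,k}x_jx_kc_{jk}(p_j-p_k)(q_j-q_k).
\end{equation}
\end{Lemma}

\begin{proof}
Since $P=K+\one x^T$, we have $\det(I\pm zP)=\det(I\pm zK)(1\pm z\theta)$. Skew-symmetry gives $\det(I+zK)=\det(I-zK)$. Hence $d\Theta=d\theta/(1-z^2\theta^2)$, and differentiating $\theta=\one^T(X^{-1}-zM)^{-1}\one$ gives \eqref{eq:diff}.

By the formula for $c_{jk}$,
$$\sum_{j,k}x_jx_kc_{jk}p_jq_k=m\theta^2-\langle Kp,Kq\rangle-\sum_jx_js_j\big(p_j(Kq)_j+q_j(Kp)_j\big).$$
From $zKp=p-\one$ and $zKq=\one-q$ we get $-z^2\langle Kp,Kq\rangle=\langle p,q\rangle-2\theta+m$ and
$$z^2\sum_jx_js_j\big(p_j(Kq)_j+q_j(Kp)_j\big)=z\langle s,p-q\rangle=-\langle\one,zK(p-q)\rangle=2m-2\theta.$$
Consequently
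$$z^2\sum_{j,k}x_jx_kc_{jk}p_jq_k=\langle p,q\rangle-m(1-z^2\theta^2).$$
As $c_{jk}$ is symmetric, the sum on the left equals
$$\sum_jx_jc_jp_jq_j-\frac12\sum_{j,k}x_jx_kc_{jk}(p_j-p_k)(q_j-q_k).$$
Rearranging and using $p_jq_j=(1-z^2\theta^2)\partial_j\Theta$ gives \eqref{eq:key}.
\end{proof}

We first use the identity with $z=i$. Below, $\arctan$ is the principal branch on the open right half-plane, extended continuously to the imaginary axis except for $\pm i$. Its real part lies in $[0,\pi/2]$.

\begin{Lemma}\label{lem:arctan}
If $\pm i$ are not eigenvalues of $P$, then $\sum_\lambda\arctan\lambda\ge\frac mt\arctan t$.
\end{Lemma}

\begin{proof}
Fix $M$, and let $Z$ be the set of weight vectors for which $\pm i$ are eigenvalues of $P$. Outside $Z$ the function $\Theta=\sum_\lambda\arctan\lambda$ is real and continuous. It is a branch of the logarithm in Lemma~\ref{lem:identity} for $z=i$, so it is smooth. For $z=i$ we have $q=\overline p$ and $\theta$ is real, so \eqref{eq:key} gives
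$$\sum_jx_j(1+c_j)\partial_j\Theta\ge m.$$
This holds on the dense set where $I\pm iK$ are also invertible, and hence everywhere outside $Z$.

Let $\psi(u)=\arctan(\sqrt u)/\sqrt u$. Then $\psi'<0$ and $\psi(u)+2u\psi'(u)=1/(1+u)$. By \eqref{eq:psi}, the product $(1+c_j)\partial_j(m\psi(u))$ is a concave quadratic in $c_j$. The weighted mean of the $c_j$ is $u$, so
$$\sum_jx_j(1+c_j)\partial_j(m\psi(u))\le m(1+u)\big(\psi(u)+2u\psi'(u)\big)=m.$$
Therefore $\Xi=\Theta-m\psi(u)$ is non-increasing along every trajectory of
$$\dot x_j=-x_j(1+c_j)\qquad(j=1,\dots,n)$$
that avoids $Z$. Trajectories stay positive and tend to the origin, where $\Xi\to0$. So $\Xi\ge0$ at the starting point of each such trajectory.

By continuity, it remains to show that these starting points are dense. The polynomials $\det(I\pm iP)=1\pm i\sum_jx_j+\cdots$ have degree one in each variable, so in any factorization the factors involve disjoint sets of variables. A non-constant divisor of $\det(I\pm iP)$, normalized to have constant term $1$, thus has linear part $\pm i\sum_{j\in S}x_j$ with $S\ne\emptyset$. The signs differ, so the two polynomials are coprime. It follows that $Z$, the set of their common positive zeros, is a finite union of manifolds of dimension at most $n-2$. Hence the trajectories meeting $Z$ cover a set of measure zero.
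\end{proof}

For $z=1$ the last sum in \eqref{eq:key} has no obvious sign. We show that it has the right sign at an extremal point.

\begin{Lemma}\label{lem:artanh}
If $\rho(P)<1$, then $t<1$ and $\sum_\lambda\artanh\lambda\ge\frac mt\artanh t$.
\end{Lemma}

\begin{proof}
Let $\Theta=\sum_\lambda\artanh\lambda$ and $\psi(u)=\sum_{l=0}^Nu^l/(2l+1)$. It suffices to prove that $\Xi=\Theta-m\psi(u)\ge0$ for every $N$.

Allow zero weights, and consider $\Xi$ on the set of all pairs $(x,M)$ with $\rho(P)<1$. This set is bounded because $x_j\le\rho(P)$. Since $u\le8m^2$, the term $m\psi(u)$ is bounded, and $\Xi$ is continuous if we set $\Xi=0$ for $x=0$. Each $\artanh\lambda$ has non-negative real part and $\rho(P)$ is an eigenvalue, so $\Theta\ge\artanh\rho(P)$. Therefore, if $\Xi$ takes a negative value, then it attains a negative minimum. Take a minimizer and delete the indices of weight zero. Lemma~\ref{lem:identity} applies with $z=1$, and $|\theta|<1$ because $\det(I\pm P)$ and $\det(I\pm K)$ are positive.

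We claim that $(p_j-p_k)(q_j-q_k)\le0$ for all $j\ne k$. Let $\varepsilon=e_j/x_j-e_k/x_k$, define $\delta$ by $\delta_l=M_{jl}-M_{kl}$, and move $M$ in the direction $dM=\delta\varepsilon^T-\varepsilon\delta^T$. This moves $M_{jl}$ and $M_{kl}$ towards each other for $l\ne j,k$, and it moves $M_{jk}$ towards $0$. So a small step keeps all entries in $[-1,1]$. For any vector $f$ we have $\langle\varepsilon,f\rangle=f_j-f_k$ and $\langle\delta,f\rangle=(Kf)_j-(Kf)_k$. Using $Kp=p-\one$ and $Kq=\one-q$, we find
$$\langle q,(dM)Xp\rangle=-2(p_j-p_k)(q_j-q_k),\qquad d\tau=-6\langle s,(dM)X\one\rangle=6(s_j-s_k)^2.$$
By minimality and \eqref{eq:diff},
$$0\le d\Xi=-\frac{2(p_j-p_k)(q_j-q_k)}{1-\theta^2}-6\psi'(u)(s_j-s_k)^2.$$
As $\psi'\ge0$, the claim follows.

Now \eqref{eq:key} gives $\sum_jx_j(1-c_j)\partial_j\Theta\ge m$. On the other hand, $\partial_j\Theta=\partial_j(m\psi(u))$ at the minimizer. By \eqref{eq:psi}, the product $(1-c_j)\partial_j\Theta$ is then a concave function of $c_j$, so
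$$\sum_jx_j(1-c_j)\partial_j\Theta\le m(1-u)\big(\psi(u)+2u\psi'(u)\big)=m(1-u^{N+1})<m.$$
This is a contradiction.
\end{proof}

The exponent $\gamma$ appears when we combine the two lemmas.

\begin{Prop}\label{prop:spectral}
If $\rho(P)<1$, then
$$\log\det(I+P)-\tr P+\frac12\tr P^2\le\gamma\log\frac{\det(I+P)}{\det(I-P)}.$$
\end{Prop}

\begin{proof}
The left-hand side is $\sum_\lambda\re g(\lambda)$. For $\re\lambda>0$ we have
$$g(\lambda)=\frac2\pi\int_0^\infty\frac{y^2}{1+y^2}\left(\lambda-y\arctan\frac\lambda y\right)dy,$$
since both sides tend to $0$ as $\lambda\to0^+$ and have derivative $\lambda^2/(1+\lambda)$. By dominated convergence the real parts also agree when $\re\lambda=0$.

For all but finitely many $y>0$, Lemma~\ref{lem:arctan} applies to the weights $x_j/y$ and gives
$$\sum_\lambda\left(\lambda-y\arctan\frac\lambda y\right)\le\frac mt\left(t-y\arctan\frac ty\right).$$
Integrating, and then using the definition of $\gamma$ and Lemma~\ref{lem:artanh}, we get
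$$\sum_\lambda\re g(\lambda)\le\frac mt\,g(t)\le2\gamma\,\frac mt\artanh t\le2\gamma\sum_\lambda\artanh\lambda.$$
The last expression is the right-hand side of the proposition.
\end{proof}

\subsection{The determinant inequality}

The reduction to tournaments shifts weight between two vertices, in the spirit of Motzkin and Straus \cite{MS}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Suppose first that $F=\diag(F_{jj})-A$, where $A$ is the adjacency matrix of a tournament $T$. Take $M=M(T)$ and $x_j=1/(2F_{jj}+1)$ in Section~\ref{ss:weighted}. Since $J+M=I+2A$, we have
$$2F=X^{-1}-(J+M),\qquad 2(F+J)=X^{-1}+(J+M)^T.$$
So $\rho(P)<1$ and
$$\frac{\det(F+J)}{\det(F)}=\frac{\det(I+P)}{\det(I-P)},\qquad\frac{\det(F+J)}{\prod_j(F_{jj}+1)}=\frac{\det(I+P)}{\prod_j(1+x_j)}.$$
A tournament has no $2$-cycles, so $\tr P^2=\sum_jx_j^2$, and hence $\sum_j\log(1+x_j)\ge\tr P-\frac12\tr P^2$. Proposition~\ref{prop:spectral} now gives
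$$\frac{\det(F+J)}{\prod_j(F_{jj}+1)}\le\left(\frac{\det(F+J)}{\det(F)}\right)^\gamma,$$
which is the theorem in this case.

In general, write $F=W^{-1}-C$, where $W=\diag(w_1,\dots,w_n)$ and $w_j=1/(F_{jj}+1)$. Then $C$ has entries in $[0,1]$ and unit diagonal, and $\rho(WC)<1$. We must show that
$$\Psi(w,C)=(1-\gamma)\log\det(I-W(C-J))+\gamma\log\det(I-WC)\le0.$$
Consider all pairs $(w,C)$ with these properties, now allowing $w_j=0$. On this set $w_j\le\rho(WC)<1$, both determinants are positive and bounded, and $\Psi\to-\infty$ as $\rho(WC)\to1$. So for $0<\epsilon<\frac12$ the function $\Psi_\epsilon=\Psi+\epsilon\sum_jw_j^2$ attains its maximum. Take a maximizer and delete the indices with $w_j=0$, which does not change $\Psi_\epsilon$.

We claim that $C-I$ is now the adjacency matrix of a tournament. Put
$$E=C(I-WC)^{-1},\qquad E'=(C-J)(I-W(C-J))^{-1},\qquad N=\gamma E+(1-\gamma)E'.$$
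Then $E-E'=(I-CW)^{-1}J(I-W(C-J))^{-1}=ab^T$, where the vectors
$$a=(I-CW)^{-1}\one,\qquad b^T=\frac{\one^T(I-WC)^{-1}}{1+\one^T(I-WC)^{-1}w}$$
are positive. Let $\sigma_j=a_jb_j>0$. Differentiation gives $\partial\Psi/\partial w_j=-N_{jj}$ and
$$\frac{\partial^2\Psi}{\partial w_j\partial w_k}=-\gamma E_{jk}E_{kj}-(1-\gamma)E'_{jk}E'_{kj}=-N_{jk}N_{kj}-\gamma(1-\gamma)\sigma_j\sigma_k.$$
At the maximizer $N_{jj}=2\epsilon w_j$, so $N_{jj}^2<2\epsilon$. For $j\ne k$, the second derivative of $\Psi_\epsilon$ in the direction $\sigma_ke_j-\sigma_je_k$ is
$$\sigma_k^2(2\epsilon-N_{jj}^2)+\sigma_j^2(2\epsilon-N_{kk}^2)+2\sigma_j\sigma_kN_{jk}N_{kj}.$$
It cannot be positive, so $N_{jk}N_{kj}<0$. But $\partial\Psi/\partial C_{kj}=-w_jw_kN_{jk}$ for $j\neq k$. Thus one of the partial derivatives with respect to $C_{jk}$ and $C_{kj}$ is positive and the other is negative. At a maximizer one of these entries must then be $1$ and the other $0$. This proves the claim.

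By the first part of the proof, $\Psi\le0$ at the maximizer. Hence $\Psi\le\Psi_\epsilon\le\epsilon n$ everywhere, and we let $\epsilon\to0$.
\end{proof}

\subsection{Upper bounds for arborescences}

Laplacian matrices are singular, so Theorem~\ref{thm:det} does not apply to them directly. Let $D$ be a simple digraph with $\allarb(D)>0$, and put
$$L=L(D),\qquad\Pi=\prod_v(d_v+1),\qquad\pi_v=\frac{\arb(D,v)}{\allarb(D)},\qquad\eta=\max_v\pi_v(d_v+1).$$

\begin{Lemma}\label{lem:eta}
We have $\allarb(D)\le\frac{17}{16}\,(16/\eta)^\gamma\,n^{\gamma-1}\Pi$.
\end{Lemma}

\begin{proof}
Let $v$ attain $\eta$, let $\kappa=(d_v+1)/16$, and let $F=L+\kappa e_ve_v^T$. Since $\arb(D,v)>0$, this is a nonsingular M-matrix, and $\det F=\kappa\arb(D,v)=\frac\eta{16}\allarb(D)$. By \eqref{eq:J} and \eqref{eq:M},
$$\det(F+J)=\det(L+J)+\kappa\det\big(L_{\overline{\{v\}}}+J\big)\ge n\allarb(D).$$
Finally $\prod_j(F_{jj}+1)=\frac{17}{16}\Pi$. Now apply Theorem~\ref{thm:det}.
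\end{proof}

\begin{proof}[Proof of the first statement of Theorem~\ref{thm:tour}]
The lower bound is Theorem~\ref{thm:old}. For a tournament, $L+L^T=\diag(2d_v+1)-J$. Since $\pi^TL=0$ by \eqref{eq:J}, we get $\sum_v(2d_v+1)\pi_v^2=1$, and therefore $\eta\ge\frac12$. The upper bound follows from Lemma~\ref{lem:eta}, because $\frac{17}{16}\cdot32^{\gamma}<1.3$ by \eqref{eq:gamma} and $\Pi/n\le\lb(T)$.
\end{proof}

For a general digraph $\eta$ can be small, as the directed cycle shows. We prove that this only happens when there are few arborescences.

\begin{Lemma}\label{lem:etalarge}
If $\allarb(D)\ge n^{\gamma-1}\Pi$, then $\eta>10^{-3}$.
\end{Lemma}

\begin{proof}
A vertex of out-degree $0$ is the only possible root, and then $\eta=1$. So assume that all out-degrees are positive. Let $Q$ be the transition matrix of the simple random walk on $D$, and put $\nu_v=\pi_vd_v$. Then $\nu^TQ=\nu^T$ and $\sum_v\nu_v/d_v=1$.

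Let $\phi(S)=\det(I-Q)_{\overline S}$ and $\Lambda=\allarb(D)/\prod_vd_v$. By Tutte's theorem with $S$ contracted, $\phi(S)$ is the probability that every vertex is led to $S$ when each vertex picks a random out-edge. Thus $\phi$ is monotone increasing, $\phi(\emptyset)=0$ and $\phi(\{v\})=\Lambda\nu_v$.

If $\phi(S)>0$ and $S\ne[n]$, then $F=L_{\overline S}$ is a nonsingular M-matrix with row sums at most $|S|$. So $F^{-1}\one\ge\one/|S|$, and \eqref{eq:M} gives $\det(F+J)\ge\frac n{|S|}\det F$. By Theorem~\ref{thm:det}, $\det F\le(|S|/n)^{1-\gamma}\prod_{v\notin S}(d_v+1)$. With the hypothesis of the lemma this yields
\begin{equation}\label{eq:phi}
\phi(S)\le\Lambda|S|^{1-\gamma}\prod_{v\in S}\left(1+\frac1{d_v}\right)^{-1}.
\end{equation}
This inequality is trivial if $\phi(S)=0$, and for $S=[n]$ it is the hypothesis itself.

Fix $0<\xi<1$ such that $U=U_\xi=\{v:\nu_v\ge\xi\}$ is nonempty. We first bound $|U|$. Every vertex has a path to $U$. Let $R$ be the transition matrix of the walk observed only at its visits to $U$, so that $I-R$ is the Schur complement of $(I-Q)_{\overline U}$ in $I-Q$. For $u\in U$, let $G_{uw}$ be the expected number of visits to $w$ by the walk from $u$, counting time $0$, before it returns to $U$. Then
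$$R_{uv}=\sum_wG_{uw}Q_{wv}\le h_u:=\sum_w\frac{G_{uw}}{d_w}.$$
Stationarity of $\nu$ gives $\sum_{u\in U}\nu_uG_{uw}=\nu_w$, so $\sum_{u\in U}\nu_uh_u=1$. As $R$ is stochastic, $\sum_{u,v}R_{uv}^2\le\sum_uh_u\le1/\xi$. Let $\mu$ run over the eigenvalues of $R$, with one copy of $1$ left out. By $\tr R\ge0$ and Schur's inequality,
\begin{equation}\label{eq:mu}
\sum_\mu\re\mu\ge-1,\qquad\sum_\mu|\mu|^2\le\frac1\xi-1.
\end{equation}

Let $S_y\subseteq U$ contain each element independently with probability $y$. Replacing the rows of $Q$ in $S$ by zero turns $\det(I-Q)$ into $\phi(S)$. By multilinearity of the determinant and the Schur complement formula,
$$\E\,\phi(S_y)=\phi(U)\det(I-(1-y)R)=y\,\phi(U)\prod_\mu(1-(1-y)\mu).$$
Comparing the terms linear in $y$ gives $\phi(U)\prod_\mu(1-\mu)=\sum_{u\in U}\phi(\{u\})\ge\Lambda\xi|U|$. In particular no $\mu$ equals $1$.

For $|\omega|<1$ we have $\re\frac\omega{1-\omega}\ge\re\omega-4|\omega|^2$. Indeed, for $|\omega|\le\frac12$ we have $|\frac{\omega}{1-\omega}-\omega|\le2|\omega|^2$, and for $|\omega|>\frac12$ the number $-\frac12$ lies between the two sides. Together with \eqref{eq:mu}, this gives
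$$\log\prod_\mu\frac{1-(1-\xi)\mu}{1-\mu}=\int_{1-\xi}^1\sum_\mu\re\frac{\mu}{1-r\mu}\,dr\ge\xi\left(-1-4\Big(\frac1\xi-1\Big)\right)\ge-4.$$
Hence $\E\,\phi(S_\xi)\ge e^{-4}\Lambda\xi^2|U|$. On the other hand, $\E\,\phi(S_\xi)\le\Lambda(\xi|U|)^{1-\gamma}$ by \eqref{eq:phi} and Jensen's inequality. Since $\gamma>\frac1{20}$, we conclude that $\xi|U|\le(e^4/\xi)^{20}$.

Next, $\phi(U)\ge\Lambda\xi$ by monotonicity. So \eqref{eq:phi} with $S=U$ gives
$$\sum_{v\in U_\xi}\frac1{d_v}\le2\sum_{v\in U_\xi}\log\left(1+\frac1{d_v}\right)\le2\log\frac{|U_\xi|}\xi\le160+44\log\frac1\xi.$$
The final bound also holds when $U_\xi$ is empty. If $\eta\le10^{-3}$, then all $\nu_v\le10^{-3}$, and
$$1=\sum_v\frac{\nu_v}{d_v}=\int_0^{10^{-3}}\sum_{v\in U_\xi}\frac1{d_v}\,d\xi\le10^{-3}(204+44\log1000)<1,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}]
We may assume that $\allarb(D)\ge n^{\gamma-1}\Pi$. Then Lemmas~\ref{lem:eta} and~\ref{lem:etalarge} apply, and $\frac{17}{16}\cdot16000^\gamma<2$ by \eqref{eq:gamma}.
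\end{proof}

\section{Concluding remarks and questions}\label{sec:end}

Theorem~\ref{thm:det} also applies to forests. Taking $F=L(D)+I$ shows that a simple digraph has at most $(n+1)^{\gamma-1}\prod_k(d_k+2)$ rooted spanning forests.

The constants $1.3$ and $2$ have not been optimized. The directed triangle shows that the constant in Theorem~\ref{thm:digraph} cannot be smaller than $1.06$.

\begin{Prob}
What is the best constant in Theorem~\ref{thm:digraph}?
\end{Prob}

Theorem~\ref{thm:tour} determines how far $\allarb(T)$ can be from $\lb(T)$. A different function of the out-degrees might approximate $\allarb(T)$ more closely.

\begin{Prob}
How large can $\allarb(T)/\allarb(T')$ be for two tournaments on $n$ vertices with the same out-degree sequence?
\end{Prob}

With an even number of equal parts, no blow-up of a tournament is Eulerian, so no Eulerian orientation attains the bound of Theorem~\ref{thm:multi}. The minimizer for two parts was found in \cite{B}.

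\begin{Prob}
For even $r\ge4$, which Eulerian orientation of a complete $r$-partite graph with equal parts of even size has the fewest arborescences?
\end{Prob}

\begin{thebibliography}{10}

\bibitem{B}
A.~Bandekar, P.~Csikv\'ari, B.~Mascuch, D.~T\'ark\'anyi, M.~Telekes, and L.~T\'othm\'er\'esz.
Extremal number of arborescences.
{\em Electron. J. Combin.}, 32(4):P4.65, 2025. arXiv:2409.17893.

\bibitem{BP}
A.~Berman and R.~J. Plemmons.
{\em Nonnegative Matrices in the Mathematical Sciences}.
SIAM, 1994.

\bibitem{CGKN}
T.~F.~N. Chan, A.~Grzesik, D.~Kr\'al', and J.~A. Noel.
Cycles of length three and four in tournaments.
{\em J. Combin. Theory Ser. A}, 175:105276, 2020.

\bibitem{G}
P.~Gilman.
Ratios of bounds on arborescences.
arXiv:2612.00800, 2026.

\bibitem{HJ}
R.~A. Horn and C.~R. Johnson.
{\em Matrix Analysis}, second edition.
Cambridge University Press, 2012.

\bibitem{KNS}
S.~Klee, B.~Narayanan, and L.~Sauermann.
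Sharp estimates for spanning trees.
arXiv:2102.01669, 2021.

\bibitem{LM}
N.~Linial and A.~Morgenstern.
On the number of 4-cycles in a tournament.
{\em J. Graph Theory}, 83(3):266--276, 2016.

\bibitem{LX}
J.~Liu and Z.~Xu.
Extremal arborescences in graph orientations.
arXiv:2610.25886, 2026.

\bibitem{MS}
T.~S. Motzkin and E.~G. Straus.
Maxima for graphs and a new proof of a theorem of Tur\'an.
{\em Canad. J. Math.}, 17:533--540, 1965.

\bibitem{T}
W.~T. Tutte.
The dissection of equilateral triangles into equilateral triangles.
{\em Proc. Cambridge Philos. Soc.}, 44:463--482, 1948.

\end{thebibliography}

\end{document}
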